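\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\ul}{\underline}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem A.1}
\newtheorem*{thmB}{Theorem B.1}
\newtheorem*{lemB}{Lemma B.2}

\begin{document}

\title{Clusters, seeds and leading exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A seed of a cluster algebra consists of a cluster of rational functions and a
quiver. Buan, Marsh, Reiten and Todorov used cluster categories to show that,
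in the acyclic case, the cluster determines the seed. Gekhtman, Shapiro and
Vainshtein later removed the acyclicity assumption by means of a differential
form. We give a proof which uses only the definition of mutation and an
identity between integer vectors. It shows that the quiver can be read off from
the leading exponents of the variables in the cluster. The method also applies
to skew-symmetrizable matrices and arbitrary coefficients.
\end{abstract}

\maketitle

\section*{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{fz1} are built from seeds by
repeated mutation. In the skew-symmetric case with no coefficients, a seed is a
pair $(\ul{u},\G)$, where the cluster $\ul{u}$ consists of $n$ elements of
$\mathbb{Q}(x_1,\dots,x_n)$ and $\G$ is a quiver with a vertex for each of them
(definitions are given in Section 1).

Fomin and Zelevinsky conjectured that $\G$ is determined by $\ul{u}$, and
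settled the case of finite type \cite{fz2}. For acyclic cluster algebras this
is the main theorem of Buan, Marsh, Reiten and Todorov
\cite[Theorem 4.1]{bmrt}; see also Caldero and Keller \cite{ck}. Both papers
rely on tilting theory in cluster categories. Our aim is to prove the theorem
directly from the definitions, for an arbitrary initial quiver.

The method is to keep only the exponent of the lexicographically leading term
of each cluster variable. If $L$ is the matrix formed by these exponents for
the cluster $\ul{u}$, we show that $L$ is invertible and that
$$B_{\G}=L^{-1}B_Q\,(L^{-1})^{t},$$
where $B_{\G}$ and $B_Q$ are the skew-symmetric matrices of $\G$ and of the
initial quiver $Q$. No earlier result on cluster algebras is used, not even the
Laurent phenomenon.

The simplest earlier proof known to us, and the closest to ours, is that of
Gekhtman, Shapiro and Vainshtein \cite{gsv}. It rests on the invariance under
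mutation of the $2$-form $\sum_{i\to j}d\log u_i\wedge d\log u_j$. This
invariance is expressed through a class in $K_2$ by Fock and Goncharov
\cite{fg}, and through Jacobian matrices by Cao and Li \cite{cl}. The idea of
summing an alternating product over the arrows is taken from these works, and
our invariant is a tropical counterpart of theirs. What we add is the
observation that the leading terms alone carry an invariant of this kind, and
that it still determines the quiver. The proof with forms has two steps. One
differentiates the exchange relation and checks that the resulting rational
coefficients cancel. Then one deduces from the algebraic independence of a
cluster that the forms $d\log u_i$ are linearly independent. Here the first
step is replaced by the remark that the larger of two vectors is one of the
two, and the second by a column operation on an integer matrix. The conclusion
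is also stronger, since much less than the whole cluster is needed to recover
the quiver.

There are two other close precedents. Daisey \cite[Lemma 3.4]{d} shows that the
leading exponents of a cluster form a lattice basis, for Laurent phenomenon
algebras of rank three. His argument is essentially that of
Proposition \ref{ind}(a) below, although he obtains the determination of seeds
by clusters from the Laurent phenomenon. A formula of the above shape for
$g$-vectors follows from the work of Nakanishi and Zelevinsky \cite{nz}, where
it depends on the deep fact that $c$-vectors are sign-coherent.

The proof is complete at the end of Section 4. In Appendix A we extend it to
skew-symmetrizable matrices and arbitrary coefficients. In \cite{bmrt} the
theorem is deduced from two results on denominators and tilting objects. We do
not need these, but we give a short derivation of them in Appendix B.

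\section{Background}

In this section we fix the definitions and notation.

\subsection{Cluster algebras}
All quivers are finite, have vertices $1,\dots,n$, and have no loops or
$2$-cycles. Sums and products indexed by arrows count parallel arrows
separately. Let $\F=\mathbb{Q}(x_1,\dots,x_n)$, and let $Q$ be a quiver. The
{\em seeds} of the cluster algebra $\A(Q)$ are the pairs $(\ul{u},\G)$, with
$\ul{u}=(u_1,\dots,u_n)$ in $\F^n$ and $\G$ a quiver, which are obtained from
the {\em initial seed} $((x_1,\dots,x_n),Q)$ by finitely many mutations. The
{\em mutation} at a vertex $k$ replaces $u_k$ by the element $u_k^{\ast}$ given
by
\begin{equation}\label{exch}
u_ku_k^{\ast}=\prod_{i\to k}u_i+\prod_{k\to j}u_j,
\end{equation}
and changes $\G$ as follows.
\begin{itemize}
\item[(i)] An arrow $i\to j$ is added for each pair of arrows $i\to k\to j$.
\item[(ii)] The arrows starting or ending at $k$ are reversed.
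\item[(iii)] Pairs of opposite arrows are removed until none remain.
\end{itemize}
Seeds which differ by a simultaneous renumbering of variables and vertices are
identified. The set $\{u_1,\dots,u_n\}$ is the {\em cluster} of the seed, and
its elements are {\em cluster variables}. The {\em acyclic case} is the one
where $Q$ can be chosen without oriented cycles.

\subsection{Leading exponents}
Let $\F_+\subset\F$ consist of the quotients $p/q$ of non-zero polynomials with
non-negative integer coefficients. This set is closed under sums, products and
quotients, so by \eqref{exch} it contains all cluster variables.

Give $\Z^n$ the lexicographic order, which is a total order compatible with
addition. For a non-zero polynomial $p$, let $\ell(p)\in\Z^n$ be the largest
exponent vector of a monomial occurring in $p$. The {\em leading exponent} of
$p/q\in\F_+$ is $\ell(p/q)=\ell(p)-\ell(q)$.

\begin{lem}\label{lead}
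The map $\ell\colon\F_+\to\Z^n$ is well defined, and
$$\ell(ff')=\ell(f)+\ell(f'),\qquad \ell(f+f')=\max\{\ell(f),\ell(f')\}.$$
\end{lem}

\begin{proof}
Both formulas hold for polynomials with non-negative coefficients, since no
terms cancel. The first one shows that $\ell$ is well defined and that the
product formula extends to $\F_+$. For the sum, write $f$ and $f'$ over a
common denominator.
\end{proof}

\section{Discussion of the problem}

A given cluster may be reached by many sequences of mutations, and we must show
that they all produce the same quiver. The strategy is to find an equation
between the cluster and the quiver which survives mutation, and which can be
solved for the quiver.

For column vectors $a,b\in\Z^n$, let $a\wedge b$ denote the integer matrix
$ab^t-ba^t$. This product is bilinear, with $a\wedge a=0$ and
$b\wedge a=-a\wedge b$. If $e_1,\dots,e_n$ is the standard basis, then the
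skew-symmetric matrix of a quiver $\G$ is
$$B_{\G}=\sum_{i\to j}e_i\wedge e_j.$$
Its $(i,j)$-entry is the number of arrows $i\to j$ minus the number of arrows
$j\to i$. As there are no loops or $2$-cycles, $B_{\G}$ determines $\G$.

For a seed $(\ul{u},\G)$, let $L_{\ul{u}}$ be the matrix with columns
$\ell(u_1),\dots,\ell(u_n)$, and put
$$W(\ul{u},\G)=\sum_{i\to j}\ell(u_i)\wedge\ell(u_j)
=L_{\ul{u}}B_{\G}L_{\ul{u}}^t.$$
Renumbering the seed changes neither $W(\ul{u},\G)$ nor $|\det L_{\ul{u}}|$.
The equation we want is the following.

\begin{thm}\label{formula}
For every seed $(\ul{u},\G)$ of $\A(Q)$ we have $\det L_{\ul{u}}=\pm1$ and
$$L_{\ul{u}}B_{\G}L_{\ul{u}}^t=B_Q.$$
\end{thm}

For example, let $Q$ be $1\to2\to3$ and mutate at $2$. The new variable
$(x_1+x_3)/x_2$ has leading exponent $e_1-e_2$, and the new quiver has arrows
$2\to1$, $3\to2$ and $1\to3$. The theorem says that
$$(e_1-e_2)\wedge e_1+e_3\wedge(e_1-e_2)+e_1\wedge e_3
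=e_1\wedge e_2+e_2\wedge e_3.$$

\section{The induction step}

In this section we determine the effect of a single mutation.

\begin{prop}\label{ind}
Let $(\ul{u}',\G')$ be the mutation of a seed $(\ul{u},\G)$ at $k$. Then
\begin{itemize}
\item[(a)] $\det L_{\ul{u}'}=-\det L_{\ul{u}}$,
\item[(b)] $W(\ul{u}',\G')=W(\ul{u},\G)$.
\end{itemize}
\end{prop}

\begin{proof}
Write $g_i=\ell(u_i)$ and $g_k^{\ast}=\ell(u_k^{\ast})$, and put
$$a=\sum_{i\to k}g_i,\qquad b=\sum_{k\to j}g_j,\qquad s=g_k+g_k^{\ast},$$
where the arrows are those of $\G$. Applying Lemma \ref{lead} to \eqref{exch}
gives $s=\max\{a,b\}$. Since the order is total, we have $s=a$ or $s=b$.

(a) The column $g_k$ is replaced by $-g_k+s$. As $\G$ has no loops, $s$ is a
linear combination of the other columns. Hence the determinant changes sign.

(b) The arrows added in step (i) contribute $a\wedge b$ to $W$. The arrows at
$k$ contribute $a\wedge g_k+g_k\wedge b$ before step (ii), and
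$g_k^{\ast}\wedge a+b\wedge g_k^{\ast}$ after it. A pair of opposite arrows
contributes $0$, so step (iii) has no effect. Therefore
$$W(\ul{u}',\G')-W(\ul{u},\G)=a\wedge b+s\wedge a+b\wedge s
=(a-s)\wedge(b-s),$$
and one of the two factors on the right is zero.
\end{proof}

\section{Proof of the main result}

We now obtain Theorem \ref{formula} by induction, and deduce that clusters
determine seeds.

\begin{proof}[Proof of Theorem \ref{formula}]
Since $\ell(x_i)=e_i$, the initial seed has the identity as its matrix of
leading exponents, and both claims hold for it. By Proposition \ref{ind}, both
are preserved by mutation.
\end{proof}

The acyclic case of the next statement is \cite[Theorem 4.1]{bmrt}, and the
general case was first proved in \cite{gsv}.

\begin{thm}\label{main}
For any quiver $Q$ without loops or $2$-cycles, two seeds of $\A(Q)$ with the
same cluster are equal.
\end{thm}

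\begin{proof}
After renumbering one of the seeds, we can write them as $(\ul{u},\G)$ and
$(\ul{u},\G')$. By Theorem \ref{formula}, the matrix $L=L_{\ul{u}}$ is
invertible and $LB_{\G}L^t=B_Q=LB_{\G'}L^t$. Hence $B_{\G}=B_{\G'}$, and so
$\G=\G'$.
\end{proof}

\section{Concluding remarks}

In Proposition \ref{ind} we never had to decide whether $s=a$ or $s=b$. This
reflects the observation of Berenstein, Fomin and Zelevinsky
\cite[Section 3]{bfz} that matrix mutation can be written as a matrix product
in two ways, one for each choice of a sign. For $g$-vectors, it is
sign-coherence which guarantees that one of the two alternatives holds
\cite[Proposition 1.3]{nz}. For leading exponents this is automatic.

Any total order on $\Z^n$ compatible with addition could be used in place of
the lexicographic order. Denominator vectors, on which the proof in \cite{bmrt}
is based, also satisfy a recursion $s=\max\{a,b\}$, but with the maximum taken
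componentwise. For that partial order the maximum of two vectors need not be
either of them, so the argument of Section 3 does not apply.

\section*{Appendix A: Arbitrary coefficients}

Here we work in the setting of \cite[Section 2]{fz4}. Let $(\PP,\oplus,\cdot)$
be a semifield, and let $\F$ now be the field of fractions of
$\Z\PP[x_1,\dots,x_n]$. A seed is a triple $(\ul{u},\ul{y},B)$ with
$\ul{u}\in\F^n$, $\ul{y}\in\PP^n$ and $B=(b_{ij})$ an integer matrix, and the
initial cluster is $(x_1,\dots,x_n)$. There are positive integers $d_i$,
unchanged by mutation, with $d_ib_{ij}=-d_jb_{ji}$.

Put $[b]_+=\max\{b,0\}$ and $\hat y_j=y_j\prod_iu_i^{b_{ij}}$. For either sign
$\varepsilon=\pm1$, mutation at $k$ satisfies
\begin{equation}\label{gen}
\begin{gathered}
u_ku_k'=p_{\varepsilon}\,(1+\hat y_k^{\,\varepsilon})
\prod_ju_j^{[-\varepsilon b_{jk}]_+},\\
\hat y_k'=\hat y_k^{-1},\qquad
\hat y_j'=\hat y_j\,\hat y_k^{[\varepsilon b_{kj}]_+}
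(1+\hat y_k^{\,\varepsilon})^{-b_{kj}}\quad(j\neq k),
\end{gathered}
\end{equation}
where $p_{\varepsilon}=(1\oplus y_k^{\varepsilon})^{-1}\in\PP$. For
$\varepsilon=1$, the first line is the exchange relation, and the second is
\cite[Proposition 3.9]{fz4}, which is a direct substitution in the mutation
rules. The case $\varepsilon=-1$ follows from $[b]_+-[-b]_+=b$.

The following result is known, see \cite{cl,n}. It is proved in \cite{gsv} when
$\PP$ is tropical or $B$ is invertible, and there the Laurent phenomenon is
used to compare the $d_i$ under a renumbering. We use integrality for this
instead, in the spirit of \cite[Section 4]{n}.

\begin{thmA}
In a skew-symmetrizable cluster algebra with coefficients in any semifield, two
seeds with the same cluster agree up to renumbering.
\end{thmA}

\begin{proof}
The group $\PP$ is torsion-free \cite[Section 5]{fz1}. Hence the group
$G=\PP\times\Z^n$ of monomials, which we write additively, embeds in a rational
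vector space and has a total order compatible with addition. Let $\F_+$ consist
of the quotients of non-empty sums of monomials. It contains all $u_j$ and
$\hat y_j$. Taking the largest monomial gives a map $\lambda\colon\F_+\to G$
satisfying the formulas of Lemma \ref{lead}, with the same proof.

For a seed, let $g_j$ be the $\Z^n$-component of $\lambda(u_j)$, and put
$\gamma_j=g_j/d_j$ and $h_j=\lambda(\hat y_j)$. Given $k$, choose $\varepsilon$
with $\varepsilon h_k\leq0$, so that $\lambda(1+\hat y_k^{\,\varepsilon})=0$.
Put $c_j=[\varepsilon b_{kj}]_+=[-\varepsilon b_{jk}]_+\,d_j/d_k$. Then
\eqref{gen} gives
$$\gamma_k'=-\gamma_k+\sum_{j\neq k}c_j\gamma_j,\qquad h_k'=-h_k,\qquad
h_j'=h_j+c_jh_k\quad(j\neq k),$$
and the other $\gamma_j$ are unchanged. It follows that in every seed the
$\gamma_j$ form a basis of the lattice $N=\bigoplus_j\Z\,e_j/d_j$. It also
follows that
$$W=\sum_jh_j\otimes\gamma_j\in G\otimes_{\Z}N$$
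is the same for all seeds, since the terms $c_jh_k\otimes\gamma_j$ cancel.

Now suppose that only the cluster is given. Each of its elements $u_j$
determines $g_j$, and hence $\gamma_j$, which is the primitive vector of $N$ on
the ray through $g_j$. Expanding $W$ in the basis $\gamma_1,\dots,\gamma_n$
gives the $h_j$. We have
$$h_j=(y_j,0)+\sum_ib_{ij}\lambda(u_i).$$
The $\Z^n$-component of this equation determines the $b_{ij}$, because the
$g_i$ are linearly independent. The $\PP$-component then determines $y_j$.
\end{proof}

\section*{Appendix B: Denominators and tilting objects}

We return to the setting of Section 1, assume that $Q$ has no oriented cycles,
and derive \cite[Theorems 2.2 and 2.3]{bmrt}. The ingredients here are not new.
They are the recursion for denominator vectors \cite[Section 7]{fz4} and a
dimension count of Buan, Marsh and Reiten \cite[Sections 2 and 4]{bmr3}. The
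latter paper takes the two theorems as known, but the count can be used to
prove them.

Let $H$ be the path algebra of $Q$ over an algebraically closed field, with
indecomposable projective modules $P_i$ and injective modules $I_i$. Let
$\C=D^b(H)/\tau^{-1}[1]$ be its cluster category. An object $X$ is
{\em exceptional} if $\Ext^1_{\C}(X,X)=0$, and a {\em tilting object} is a
maximal basic exceptional object. If $T$ is a tilting object and $Q_T$ is the
quiver of $\End_{\C}(T)^{\op}$, then $(T,Q_T)$ is a {\em tilting seed}. One
example is $(H[1],Q)$. We use the following facts, all of which are also inputs
to \cite{bmrt}.

\begin{itemize}
\item[(F1)] \cite{bmrrt,k} The category $\C$ is triangulated, and the
projection $D^b(H)\to\C$ is exact and faithful. The indecomposable objects are
the indecomposable modules and the $P_j[1]$, and $P_j[2]\simeq I_j$. For
modules $X$ and $Y$ we have $\Hom_{\C}(P_i,X)\simeq\Hom_H(P_i,X)$ and
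$\Ext^1_{\C}(X,Y)\simeq\Ext^1_H(X,Y)\oplus D\Ext^1_H(Y,X)$.

\item[(F2)] \cite{bmrrt} Each indecomposable exceptional object is a summand of
a tilting object, and each tilting object $T$ has $n$ indecomposable summands
$T_1,\dots,T_n$. If $T=\bar T\oplus M$ with $M=T_k$, there is exactly one other
indecomposable $M^{\ast}$ for which $\bar T\oplus M^{\ast}$ is tilting. Such
exchanges connect any two tilting objects. The spaces
$\Ext^1_{\C}(M,M^{\ast})$ and $\Ext^1_{\C}(M^{\ast},M)$ are one-dimensional, so
the non-split triangles $M^{\ast}\to E\to M\to$ and $M\to E'\to M^{\ast}\to$
are unique up to isomorphism.

\item[(F3)] \cite{bmrrt,bmr2} The quiver $Q_T$ has no loops or $2$-cycles, and
$Q_{\bar T\oplus M^{\ast}}$ is its mutation at $k$. The objects $E$ and $E'$
are, in some order, $\bigoplus_{i\to k}T_i$ and $\bigoplus_{k\to j}T_j$. In
particular they have no common non-zero summand.

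\item[(F4)] (See \cite{ker}.) Indecomposable exceptional $H$-modules with equal
dimension vectors are isomorphic.

\item[(F5)] \cite{fz1} Each cluster variable is a Laurent polynomial in
$x_1,\dots,x_n$.
\end{itemize}

For $X$ in $\C$ define $\delta(X)\in\Z^n$, additively on direct sums, as the
dimension vector if $X$ is a module, and as $-e_j$ if $X=P_j[1]$. For
$v\in\Z^n$ write $x^v=\prod_ix_i^{v_i}$. As in \cite{bmrt}, a polynomial
satisfies the {\em positivity condition} if it is positive at each of the $n$
points $(1,\dots,1,0,1,\dots,1)$. In this appendix, maxima of vectors are taken
componentwise.

\begin{thmB}
For each cluster variable $u$ there is a unique indecomposable exceptional
object $\alpha(u)$ such that $u=f\,x^{-\delta(\alpha(u))}$, with $f$ a
polynomial satisfying the positivity condition. Every indecomposable
exceptional object occurs in this way. The rule
$(\ul{u},\G)\mapsto(\bigoplus_j\alpha(u_j),\G)$ maps the seeds onto the tilting
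seeds, and hence the clusters onto the tilting objects.
\end{thmB}

Thus $u$ is either $fx_j$, or a reduced fraction whose denominator records the
composition factors of the module $\alpha(u)$.

\begin{lemB}
In the notation of {\rm(F2)}, we have
$\delta(M)+\delta(M^{\ast})=\max\{\delta(E),\delta(E')\}$.
\end{lemB}

\begin{proof}
Fix $i$, and put $h(X)=\dim\Hom_{\C}(P_i,X)=\dim\Ext^1_{\C}(P_i[1],X)$. By
(F1), $\delta_i(X)$ equals $h(X)$ minus the multiplicity of $P_i[1]$ in $X$.
The claim is symmetric in $M$ and $M^{\ast}$.

If $M=P_i[1]$, then $\delta_i(M)=-1$, $\delta_i(M^{\ast})=1$ and
$\delta_i(E)=\delta_i(E')=0$. If $P_i[1]$ is a summand of $\bar T$, then $h$
vanishes on $M$, $M^{\ast}$, $E$ and $E'$, and $P_i[1]$ occurs in at most one
of $E$ and $E'$. In both cases the $i$th component of each side is $0$.

So assume that $P_i[1]$ is not a summand of $\bar T\oplus M\oplus M^{\ast}$.
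Then $\delta_i=h$ on all four objects. The triangles show that $h(E)$ and
$h(E')$ are at most $h(M)+h(M^{\ast})$, and we need equality for one of them.
If $M$ and $M^{\ast}$ are modules, then by (F1) and (F2) one of the triangles
comes from a short exact sequence of modules, which gives equality. Otherwise
we may assume that $M=P_j[1]$ with $j\neq i$. Then $h(M)=0$, and we have exact
sequences
\begin{gather*}
\Hom_{\C}(P_i,P_j)\to\Hom_{\C}(P_i,M^{\ast})\to\Hom_{\C}(P_i,E)\to0,\\
0\to\Hom_{\C}(P_i,E')\to\Hom_{\C}(P_i,M^{\ast})\to\Hom_{\C}(P_i,I_j).
\end{gather*}
The numbers $h(P_j)$ and $h(I_j)$ count the paths in $Q$ between $i$ and $j$ in
the two directions. One of them is $0$, since $Q$ has no oriented cycles. Hence
$h(E)$ or $h(E')$ equals $h(M^{\ast})$.
\end{proof}

\begin{proof}[Proof of Theorem B.1]
For $u\in\F_+$, write $u=x^{-\den(u)}p/q$, where $p$ and $q$ are polynomials
with non-negative coefficients, divisible by no $x_i$. The $i$th component of
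$\den(u)$ is the order of the pole of $u$ along $x_i=0$, so it depends only on
$u$. As in Lemma \ref{lead}, the map $\den$ takes products to sums and sums to
maxima.

Apply the same sequence of mutations to the initial seed and to $(H[1],Q)$,
obtaining $(\ul{u},\G)$ and $(T,Q_T)$. By (F3) we have $\G=Q_T$. We also have
$\den(u_j)=\delta(T_j)$ for all $j$. Indeed, both sides start as $-e_j$, and
they obey the same recursion, by \eqref{exch} for $\den$ and by (F3) and
Lemma B.2 for $\delta$. By (F4), $\delta$ is injective on indecomposable
exceptional objects, so $\alpha(u_j)=T_j$ depends only on $u_j$. The
surjectivity claims now follow from (F2).

Finally, let $u$ be a cluster variable. The polynomials $p$ and $q$ above
satisfy the positivity condition, since for every $i$ each has a term not
involving $x_i$. By (F5), $f=p/q$ is a Laurent polynomial. It has no pole along
any $x_i=0$, so it is a polynomial, and it inherits the positivity condition. A
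polynomial with this property is divisible by no $x_i$, which gives the
uniqueness of $\delta(\alpha(u))$ and hence of $\alpha(u)$.
\end{proof}

\end{document}
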